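\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\pp}{\mathsf p}
\newcommand{\re}{\operatorname{Re}}

\title[Domination at complex times]{Domination at complex times for the fractional Laplacian with nonlocal exterior conditions on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\RR^n$ be any open set, and let $T_\beta$ be the semigroup of $(-\Delta)^s$, $0<s<1$, with the nonlocal Robin condition given by a measurable $\beta:\RR^n\setminus\Om\to[0,\infty]$. We extend the Dirichlet--Robin--Neumann domination theorem of Claus and Warma to the whole right half-plane: if $\beta_1\le\beta_2$ and $0<\theta<1$, then
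$|T_{\beta_2}(z)f|\le C(|z|/\re z)^{\kappa}\,T_{\beta_1}(\theta\re z)|f|$,
where $\kappa=9+2n/s$ and $C$ depends only on $n,s,\theta$. In particular, all these semigroups are holomorphic of angle $\pi/2$ on $L^1(\Om)$, which answers a question of the same authors. We also show that the range of $\theta$ is exact and that $\kappa$ is optimal up to an absolute factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\RR^n$ ($n\ge1$) be a nonempty open set, $0<s<1$ and $j(x):=C_{n,s}|x|^{-n-2s}$ the kernel of $(-\Delta)^s$. This paper concerns the semigroup $T_\beta$ of the realization of $(-\Delta)^s$ in $L^2(\Om)$ with the exterior condition
\[
\mathcal N^su+\beta u=0\ \text{ in }\RR^n\setminus\Om,\qquad \mathcal N^su(x):=\int_\Om (u(x)-u(y))j(x-y)\,dy,
\]
understood in the weak sense. The choice $\beta=0$ is the nonlocal Neumann condition of Dipierro, Ros-Oton and Valdinoci \cite{DRV}, and $\beta=\infty$ is the Dirichlet condition. We write $T_N$ and $T_D$ in these two cases.

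For bounded Lipschitz $\Om$ and $0\le\beta\in L^1(\RR^n\setminus\Om)$, Claus and Warma \cite{CW} constructed these semigroups, showed that they are submarkovian and ultracontractive, and proved that
\begin{equation}\label{CW}
0\le T_D(t)\le T_\beta(t)\le T_N(t),\qquad t\ge0.
\end{equation}
On $L^2(\Om)$ the semigroups are defined for all $\re z>0$, but \eqref{CW} says nothing off the real axis. Whether $T_\beta$ and $T_N$ are holomorphic on $L^1(\Om)$ is Problem (4) in \cite[Section 5]{CW}.

For second order operators one usually reaches complex times through Gaussian bounds \cite{Ou}. Keyantuo, Seoanes and Warma \cite{KSW} used the fractional analogue of such bounds to obtain the angle $\pi/2$ for $T_D$ on $L^1(\Om)$. Zhao and Zheng \cite{ZZ} and Merz \cite{Me} estimated complex-time kernels of fractional Schr\"odinger operators on $\RR^n$ by explicit functions. For real times, Cho, Kim, Song and Vondra\v cek found two-sided estimates for the Neumann kernel in Lipschitz sets \cite{CKSV1}, and for the Robin kernel in $C^{1,\eta}$ sets when $\beta$ is a constant multiple of $j*1_\Om$ \cite[Example 2.4]{CKSV2}. Two obstacles remain.
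\begin{itemize}
\item The Neumann kernel contains an unbounded logarithmic factor even on a ball \cite{CKSV1}, so the hypothesis of \cite{KSW} fails. On a general open set, Lebesgue measure need not be doubling either.
\item A complex-time version of \eqref{CW} has the real-time semigroup itself on the right. The estimate must therefore retain all the decay caused by the boundary and by $\beta$.
\end{itemize}

Our results are as follows. They hold for every nonempty open set $\Om$, bounded or not, and all measurable coefficients with values in $[0,\infty]$. Throughout,
\[
\kappa:=9+\frac{2n}{s}.
\]
\begin{enumerate}
\item[(i)] The main result (Theorem \ref{main}) states that, for $\beta_1\le\beta_2$, $0<\theta<1$ and $\re z>0$,
\begin{equation}\label{intro}
|T_{\beta_2}(z)f|\le C(n,s,\theta)\Big(\frac{|z|}{\re z}\Big)^{\kappa}\,T_{\beta_1}(\theta\re z)|f|\quad\text{a.e. in }\Om .
\end{equation}
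The strongest case is $\beta_1=\beta_2$. It transfers every real-time upper bound, with its boundary factors, to complex times. The inequality \eqref{CW} also holds in this generality (Proposition \ref{real}), but that is elementary.
\item[(ii)] Each $T_\beta$ is bounded holomorphic of angle $\pi/2$ on $L^1(\Om)$, with bounds independent of $\Om$ and $\beta$ (Corollary \ref{L1}). This solves the problem of \cite{CW} without any of its geometric or integrability assumptions.
\item[(iii)] For all $n$ and $s$, \eqref{intro} fails for $\theta\ge1$ on every nonreal ray. It also fails with any exponent smaller than $n/(8s)$ in place of $\kappa$ (Theorem \ref{sharp}). Since $\kappa\le 11n/s$, the best exponent has order $n/s$. We do not determine its exact value.
\end{enumerate}

These are nonlocal phenomena. For $s=1$, \eqref{intro} is false already on $\RR^n$, and there are planar domains whose Neumann semigroup is not holomorphic on $L^1$ \cite{Ku}. For real $z$, \eqref{intro} is a backward-in-time Harnack inequality. For inequalities of this kind in $\RR^n$, see \cite{BSV,LW}.

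The proof uses no heat kernel estimate. It adapts several known devices: Caccioppoli inequalities with tails \cite{DKP}, Rubio de Francia's series, Nash's splitting of a function into an average and a remainder, and Meyer's removal of long jumps. The passage from time averages to fixed times borrows an idea from observability on measurable sets \cite{AEWZ}.

Section \ref{s2} defines the operators. Section \ref{s3} contains local estimates, which lead in Section \ref{s4} to (i) and (ii). Section \ref{s5} proves (iii), and Section \ref{s6} records two remaining questions.

\section{Functional setup and preliminaries}\label{s2}

\subsection{Notation}
We put $N:=n+2s$. The symbols $\lesssim$ and $\asymp$ hide constants depending only on $n$ and $s$. Functions are complex valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Om)$, also when the functions are defined on all of $\RR^n$. Let
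\[
p(x):=(1+|x|)^{-N},\qquad V:=p*1_\Om>0 .
\]
We shall often use the elementary inequalities
\begin{equation}\label{p}
p(x)p(y)\le p(x+y),\qquad p(x)p(y)\le 2^Np(x+y)\big(p(x)+p(y)\big).
\end{equation}
The first gives $p(x-y)V(y)\le V(x)$.

\subsection{The operators}
Let $\chi(x,y)=1$ if $x\in\Om$ or $y\in\Om$, and $\chi(x,y)=0$ otherwise. For measurable $\beta:\RR^n\setminus\Om\to[0,\infty]$ set, with $0\cdot\infty=0$,
\[
\cE_\beta(u,v):=\frac12\iint (u(x)-u(y))\overline{(v(x)-v(y))}\,\chi(x,y)j(x-y)\,dx\,dy+\int_{\RR^n\setminus\Om}\beta u\bar v\,dx .
\]
For $\mu>0$ let $\|u\|_\mu^2:=\cE_\beta(u,u)+\mu\|u\|^2$. Let $W_\beta$ be the space of measurable functions on $\RR^n$ for which this is finite. Integrating $|u(y)|^2\le2|u(x)|^2+2|u(x)-u(y)|^2$ against $1_\Om(x)p(x-y)$ gives
\begin{equation}\label{V}
\int_{\RR^n}V|u|^2\,dx\lesssim\|u\|_\mu^2\qquad(\mu\ge1).
\end{equation}
By \eqref{V} and Fatou's lemma, $W_\beta$ is a Hilbert space. It contains $C_c^\infty(\Om)$ and is stable under normal contractions.

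Every $f\in W_\beta|_\Om$ has a unique extension of least energy, namely the one orthogonal to $\{v\in W_\beta:v|_\Om=0\}$. We identify $f$ with this extension. Then $\cE_\beta$ becomes a closed, densely defined, nonnegative form on $L^2(\Om)$. Let $A_\beta$ be its selfadjoint operator and $T_\beta(z):=e^{-zA_\beta}$. For $\zeta\notin(-\infty,0]$ and $g\in L^2(\Om)$, the function $u=(\zeta+A_\beta)^{-1}g$ satisfies
\begin{equation}\label{weak}
\cE_\beta(u,v)+\zeta(u,v)=(g,v)\qquad\text{for all }v\in W_\beta .
\end{equation}
Under the hypotheses of \cite{CW} these are the operators of that paper, by the minimization formulas in \cite[Section 3]{CW}.

Replacing $(\Om,\beta)$ by $(r\Om,r^{-2s}\beta(\cdot/r))$ turns $A_\beta$ into $r^{-2s}A_\beta$, up to a change of variables. We call this \emph{scaling}.

\begin{prop}\label{real}
Each $T_\beta$ is submarkovian. If $\beta_1\le\beta_2$, then $0\le T_{\beta_2}(t)\le T_{\beta_1}(t)$ for $t\ge0$.
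\end{prop}

\begin{proof}
Let $\lambda>0$, $g\ge0$ and $u_i=(\lambda+A_{\beta_i})^{-1}g$. Testing \eqref{weak} with $u_i^-$ gives $u_i\ge0$ on $\RR^n$. If $g\le1$, testing with $(\lambda u_i-1)^+$ gives $\lambda u_i\le1$ in $\Om$. Next, $v=(u_2-u_1)^+$ belongs to $W_{\beta_2}\subset W_{\beta_1}$, because $0\le v\le u_2$. Subtracting the two equations, we obtain
\[
\cE_{\beta_1}(v,v)+\lambda\|v\|^2\le\cE_{\beta_1}(u_2-u_1,v)+\lambda(u_2-u_1,v)=\cE_{\beta_1}(u_2,v)-\cE_{\beta_2}(u_2,v)\le0 .
\]
Hence $u_2\le u_1$. Euler's formula carries these properties over to the semigroups.
\end{proof}

\section{Local estimates for the resolvent and the semigroup}\label{s3}

We fix $\beta$ and drop it from the notation. In this section $\lambda\ge\lambda_0$, where $\lambda_0=\lambda_0(n,s)\ge1$ is sufficiently large, and $G:=(\lambda+A)^{-1}$.

\subsection{A matrix that controls the long jumps}
For $k\in\ZZ^n$ let $Q_k:=k+[0,1)^n$, $p_k:=p(\cdot-k)$ and $V_k:=V(k)$. A sequence $\xi$ on $\ZZ^n$ is also viewed as the function equal to $\xi_k$ on $Q_k$. For $g\in L^2(\Om)$ put
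\[
[g]_k:=\|g\|_{L^2(Q_k\cap\Om)} .
\]
Fix a compactly supported Lipschitz function $0\le\phi\le1$ that equals $1$ within distance $1$ of $Q_0$, and let $\phi_k:=\phi(\cdot-k)$. For $x\in\Om$ and $y\in\RR^n$ we have
\[
|(\phi_ku)(x)-(\phi_ku)(y)|\le\phi_k(y)|u(x)-u(y)|+|u(x)||\phi_k(x)-\phi_k(y)|.
\]
Since $\sum_k|\phi_k(x)-\phi_k(y)|^2\lesssim\min(1,|x-y|^2)$, it follows that
\begin{equation}\label{IMS}
\sum_k\|\phi_ku\|_\mu^2\lesssim\|u\|_\mu^2\qquad(\mu\ge1).
\end{equation}

The set $\Om$ and the coefficient $\beta$ will enter through the sequences
\[
a_k:=\sup_{\|v\|_\lambda\le1}\int_{\RR^n}p_k^2|v|\,dx,\qquad b_k:=\sqrt\lambda\sup_{\|v\|_\lambda\le1}\int_\Om p_k^2|v|\,dx .
\]
By \eqref{p}, $a_k\le p(k-l)^{-2}a_l$ and $b_k\le p(k-l)^{-2}b_l$. The Cauchy--Schwarz inequality, \eqref{V} and $V\ge V_kp_k$ give
\begin{equation}\label{ab}
a_k^2\lesssim 1/V_k,\qquad b_k^2\le V_k .
\end{equation}
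Since $p_k\gtrsim1$ on the support of $\phi_k$,
\begin{equation}\label{loc}
\int_{\RR^n}|\phi_ku|\,dx\lesssim a_k\|\phi_ku\|_\lambda,\qquad \int_\Om|\phi_ku|\,dx\lesssim\lambda^{-1/2}b_k\|\phi_ku\|_\lambda .
\end{equation}

Choose $R_0=R_0(n)$ so that $\operatorname{dist}(Q_l,\operatorname{supp}\phi_k)>1$ whenever $|k-l|>R_0$. Let $E$ and $\pp$ be the matrices with entries $1_{\{|k-l|\le R_0\}}$ and $p(k-l)$. Regarding $a$, $b$ and $V$ as diagonal matrices, define the symmetric matrix
\[
M:=E+a\pp b+b\pp a .
\]
Inequalities between matrices or sequences are meant entrywise.

\begin{lem}\label{alg}
There is $\Lambda=\Lambda(n,s)$ for which the following assertions hold.
\begin{enumerate}
\item[(a)] The norm of $M$ on $\ell^2(\ZZ^n)$ is at most $\Lambda$.
\item[(b)] Let $H=\pp X$ and $F=\pp Y$ with $X,Y\ge0$, and put
\[
\tilde H:=H+\pp a^2F+\pp a^2\pp b^2H,\qquad \tilde F:=F+\pp b^2\tilde H,\qquad \xi:=b\tilde H+a\tilde F .
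\]
Then $\pp a\xi\lesssim\tilde H$, $\ \pp b\xi\lesssim\tilde F$ and $M\xi\le\Lambda\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{p} we have $\pp^2\lesssim\pp$ and $\sum_lp(k-l)V_l\lesssim V_k$. With \eqref{ab} this gives $M\sqrt V\lesssim\sqrt V$ for the sequence $(\sqrt{V_k})$, so (a) follows from Schur's test.

The second inequality in \eqref{p} also yields the matrix inequality $\pp V\pp\lesssim V\pp+\pp V$. Hence, by \eqref{ab},
\[
\pp a^2\pp b^2\pp a^2\pp\lesssim\pp a^2(V\pp+\pp V)a^2\pp\lesssim\pp a^2\pp .
\]
Therefore
\[
\pp a^2\tilde F=\pp a^2F+\pp a^2\pp b^2H+\pp a^2\pp b^2\pp a^2\pp\,(Y+b^2H)\lesssim\tilde H .
\]
Moreover $\pp b^2\tilde H\le\tilde F$, $\pp\tilde H\lesssim\tilde H$, $\pp\tilde F\lesssim\tilde F$ and $ab\lesssim1$. These facts prove the first two bounds in (b). Each of $a,b,\tilde H,\tilde F$ has comparable values at points within distance $R_0$, so $E\xi\lesssim\xi$. The third bound follows.
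\end{proof}

Call a sequence $\xi$ with values in $[0,\infty)$ \emph{admissible} if $M\xi\le2\Lambda\xi$. The symmetric matrix
\[
\cM:=\sum_{i\ge0}(2\Lambda)^{-i}M^i
\]
is bounded on $\ell^2$. If $0\le X\in\ell^2$, then $\cM X$ is an admissible majorant of $X$. If $\xi\ge0$ and $M\xi\le\Lambda\xi$, then $\cM\xi\le2\xi$.

\subsection{Local energy estimates}

\begin{lem}\label{cacc}
There is $C_0=C_0(n,s)$ with the following property. Let $\mu\ge\lambda$, $C_0\lambda^{-1/2}\le\delta\le1$, and let $\zeta\in\mathbb C$ satisfy $|\sigma+\zeta|\ge\delta(\sigma+\mu)$ for all $\sigma\ge0$. Suppose that $g\in L^2(\Om)$, that $\xi$ is admissible, and that
\[
|(g,\phi_kv)|\le\xi_k\|v\|_\mu\qquad(k\in\ZZ^n,\ v\in W).
\]
Then $u=(\zeta+A)^{-1}g$ satisfies $\|\phi_ku\|_\mu\le2\xi_k/\delta$ for all $k$.
\end{lem}

\begin{proof}
Put $d_k:=\|\phi_ku\|_\mu$, so that $d\in\ell^2$ by \eqref{IMS}. Fix $k$ and let $v=\phi_ku$. The assumption on $\zeta$, and \eqref{weak} tested with $\phi_kv$, give
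\[
\delta d_k^2\le\big|\cE(v,v)+\zeta\|v\|^2\big|\le\xi_kd_k+|\cE(\phi_ku,v)-\cE(u,\phi_kv)| .
\]
In the last difference the terms with $\beta$ cancel. Expanding the rest and using symmetry in $x$ and $y$, we bound it by
\[
\int_\Om\int_{\RR^n}|\phi_k(x)-\phi_k(y)|\,\big|u(y)\overline{v(x)}-u(x)\overline{v(y)}\big|\,j(x-y)\,dy\,dx .
\]

Consider first $|x-y|\le1$. Only points $x\in Q_l$ with $|k-l|\le R_0$ contribute, and for them $u=\phi_lu$ at both $x$ and $y$. The middle factor is at most $|u(x)-u(y)||v(x)|+|u(x)||v(x)-v(y)|$. Since $\int_{|y|\le1}|y|^2j(y)\,dy<\infty$ and $\|\cdot\|\le\lambda^{-1/2}\|\cdot\|_\mu$, the Cauchy--Schwarz inequality shows that this part is $\lesssim\lambda^{-1/2}d_k(Ed)_k$.

For $|x-y|>1$ we have $j\lesssim p$. By \eqref{loc}, this part is
\[
\lesssim\int_\Om|v|\sum_lp(k-l)\int_{Q_l}|u|+\int_{\RR^n}|v|\sum_lp(k-l)\int_{Q_l\cap\Om}|u|\lesssim\lambda^{-1/2}d_k\,(b\pp ad+a\pp bd)_k .
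\]

Thus $\delta d\le\xi+C_1\lambda^{-1/2}Md$ with $C_1=C_1(n,s)$. Taking $C_0=4\Lambda C_1$ we get $d\le\xi/\delta+(4\Lambda)^{-1}Md$. Iterate this inequality. The remainder $(4\Lambda)^{-i}M^id$ tends to zero by Lemma \ref{alg}(a), while $(4\Lambda)^{-i}M^i\xi\le2^{-i}\xi$.
\end{proof}

\begin{lem}\label{semi}
Let $t=\re z>0$ and $\mu=\max(\lambda,1/t)$, and assume that $8C_0\mu|z|\le\sqrt\lambda$. If $\xi$ is admissible and $[g]\le\xi$, then
\[
\|\phi_k(\lambda+A)^mT(z)g\|_\mu\lesssim(\mu|z|)\,\mu^{m+1/2}\,\xi_k\qquad(m=0,1,2).
\]
\end{lem}

\begin{proof}
Let $\alpha=t/(4|z|)$, and let $\Gamma$ consist of the two rays $w=-1/t+re^{\pm i\alpha}$, $r\ge0$, oriented around $[0,\infty)$. On $\Gamma$ we have $\re(zw)\ge-1+rt/2$, and
\[
(\lambda+A)^mT(z)g=\frac1{2\pi i}\int_\Gamma(\lambda+w)^me^{-zw}(w-A)^{-1}g\,dw .
\]
For $w\in\Gamma$ and $\sigma\ge0$,
\[
|\sigma-w|\ge(\sigma+1/t)\sin\alpha\ge\delta(\sigma+\mu),\qquad \delta:=(8\mu|z|)^{-1}.
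\]
In particular, the integral converges in $W$. Also $|(g,\phi_kv)|\le(E\xi)_k\|v\|\le2\Lambda\mu^{-1/2}\xi_k\|v\|_\mu$. Lemma \ref{cacc} therefore gives $\|\phi_k(w-A)^{-1}g\|_\mu\lesssim(\mu|z|)\mu^{-1/2}\xi_k$. It remains to note that $\int_0^\infty(2\mu+r)^me^{-rt/2}\,dr\lesssim\mu^{m+1}$.
\end{proof}

\subsection{Pointwise smoothing}
The next lemma takes the place of ultracontractivity. Put $\nu:=\frac12+\frac n{2s}$ and $S:=GT(1/\lambda)$.

\begin{lem}\label{smooth}
For $f,g\in L^2(\Om)$,
\begin{align}
|Sg|&\lesssim\lambda^\nu\,G\big(1_\Om\,a\cM[g]\big)\quad\text{in }\Om,\label{out}\\
[Sf]&\lesssim\lambda^\nu\cM(aY),\qquad\text{where } Y_l:=\int_{Q_l\cap\Om}G|f|\,dx.\label{in}
\end{align}
\end{lem}

\begin{proof}
Let $\xi=\cM[g]\in\ell^2$. Since $a_k^2|Q_k\cap\Om|\lesssim1$ by \eqref{ab}, the function $a\xi$ lies in $L^2(\Om)$.

{\bf Step 1}: Let $0<t\le1/\lambda$, $[g']\le\xi$ and $u=T(t)g'$. If $\lambda_0\ge(8C_0)^2$, Lemma \ref{semi} gives $\|\phi_ku\|_\lambda\lesssim t^{-1/2}\xi_k$. For $r\le1$ let $u_r(x)$ be the mean of $u$ over the full ball $B(x,r)\subset\RR^n$. By \eqref{loc}, we have $|u_r|\lesssim r^{-n}t^{-1/2}a\xi$. By Jensen's inequality,
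\[
[u-u_r]_k^2\lesssim r^{-n}\int_{Q_k\cap\Om}\int_{B(x,r)}|u(x)-u(y)|^2\,dy\,dx\lesssim r^{2s}\|\phi_ku\|_\lambda^2\lesssim r^{2s}t^{-1}\xi_k^2 .
\]
Take $r=ct^{1/(2s)}$ with $c=c(n,s)$ small. We obtain a decomposition in $L^2(\Om)$,
\[
T(t)g'=f''+g'',\qquad |f''|\lesssim t^{-\nu}a\xi,\qquad[g'']\le2^{-\nu-1}\xi .
\]

{\bf Step 2}: Put $t_i=2^{-i}/\lambda$ and $g_0=g$. Repeated use of Step 1 gives, for $i\ge1$,
\[
T(t_i)g_{i-1}=f_i+g_i,\qquad|f_i|\lesssim2^{-i}\lambda^\nu a\xi,\qquad[g_i]\le2^{-i(\nu+1)}\xi .
\]
Then $T(t_{i-1})g_{i-1}=T(t_i)f_i+T(t_i)g_i$ and $\|g_i\|\to0$. Hence $T(1/\lambda)g=\sum_{i\ge1}T(t_i)f_i$. The Laplace transform formula for $G$ shows that $0\le GT(t_i)\le e^{\lambda t_i}G$, and \eqref{out} follows.

{\bf Step 3}: If $g$ vanishes outside $Q_k\cap\Om$ and $\|g\|=1$, then \eqref{out} and the symmetry of $S$, $G$ and $\cM$ give $|(Sf,g)|\le(|f|,|Sg|)\lesssim\lambda^\nu(\cM(aY))_k$. This is \eqref{in}.
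\end{proof}

\section{Domination results}\label{s4}

\subsection{Domination by the resolvent}

\begin{prop}\label{res}
For all $\lambda>0$, $\re z\ge3/\lambda$ and $f\in L^2(\Om)$,
\[
|T(z)f|\lesssim(\lambda|z|)^\kappa\,\lambda(\lambda+A)^{-1}|f|\quad\text{a.e. in }\Om .
\]
\end{prop}

\begin{proof}
Scaling preserves the assertion and the number $q:=\lambda|z|\ge3$. We may thus assume that $\lambda=\lambda_0q^2$. Then Section \ref{s3} applies, and $8C_0\lambda|z|\le\sqrt\lambda$. Let $h:=G|f|\in W$, which is nonnegative on $\RR^n$. Since $\kappa=4\nu+7$, we have to show that
\begin{equation}\label{goal}
|T(z)f|\lesssim\lambda^{2\nu+9/2}h .
\end{equation}

{\bf Step 1}: We separate the long jumps. Define
\[
Pu(x):=C_{n,s}\int_{\RR^n}\chi(x,y)p(x-y)u(y)\,dy,\qquad\cB(u,v):=\cE(u,v)+\lambda(u,v)+\int_{\RR^n}(Pu)\bar v\,dx .
\]
Jensen's inequality and \eqref{V} give $\|p*|u|\|\lesssim\|u\|_\lambda$. Hence
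\[
\int_{\RR^n}(P|u|)|v|\,dx\lesssim(p*|u|,|v|)+(|u|,p*|v|)\lesssim\lambda^{-1/2}\|u\|_\lambda\|v\|_\lambda .
\]
For large $\lambda_0$ it follows that $\frac12\|v\|_\lambda^2\le\cB(v,v)\le2\|v\|_\lambda^2$. The form $\cB$ is the sum of the jump form with kernel $\chi\,(j-C_{n,s}p)\ge0$ and the term $\int(\beta1_{\RR^n\setminus\Om}+\lambda1_\Om+P1)u\bar v$. So $\cB(u^+,u^-)\le0$ for real $u\in W$, and testing with $u^-$ yields the maximum principle
\begin{equation}\label{max}
\cB(u,v)\ge0\ \text{ for all }0\le v\in W\quad\Longrightarrow\quad u\ge0\ \text{ on }\RR^n .
\end{equation}

For $0\le u\in W$ put
\[
H^u_k:=\sum_lp(k-l)\int_{Q_l}u\,dx,\qquad F^u_k:=\sum_lp(k-l)\int_{Q_l\cap\Om}u\,dx .
\]
Then $H^u\asymp p*u$, so $H^u$ is finite and belongs to $L^2(\Om)$. Also $Pu\asymp1_\Om H^u+F^u$. Write $H=H^h$ and $F=F^h$. The equation for $h$ gives
\begin{equation}\label{super}
\cB(h,v)=(|f|,v)+\int_{\RR^n}(Ph)v\,dx\gtrsim\int_{\RR^n}(1_\Om H+F)v\,dx\qquad(0\le v\in W).
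\end{equation}

{\bf Step 2}: We claim that
\begin{equation}\label{HF}
a^2F\lesssim H,\qquad b^2H\lesssim\lambda F .
\end{equation}
Let $v_k\in W$ solve $\cB(v_k,v)=\int_{\RR^n}p_k^2\bar v$ for all $v\in W$. By \eqref{max}, $v_k\ge0$. The number $\int p_k^2v_k$ is the squared norm of this functional with respect to $\cB$, so it is at least $a_k^2/2$. Since $F\gtrsim F_kp_k^2$, \eqref{super} gives
\[
H_k\gtrsim\int_{\RR^n}p_k^2h=\cB(h,v_k)\gtrsim F_k\int_{\RR^n}p_k^2v_k\gtrsim a_k^2F_k .
\]
Similarly, let $v_k'\ge0$ represent the functional $\int_\Om p_k^2\bar v$. Then
\[
F_k\gtrsim\int_\Om p_k^2h=\cB(h,v_k')\gtrsim H_k\int_\Om p_k^2v_k'\gtrsim\lambda^{-1}b_k^2H_k .
\]
This proves \eqref{HF}.

Form $\tilde H$, $\tilde F$ and $\xi$ as in Lemma \ref{alg}(b). By \eqref{HF} we have $\tilde H\lesssim\lambda H$ and $\tilde F\lesssim\lambda^2F$. So $\xi$ is finite, and
\begin{equation}\label{xi}
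M\xi\le\Lambda\xi,\qquad bH+aF\le\xi,\qquad a\xi\le\pp a\xi\lesssim\lambda H,\qquad\pp b\xi\lesssim\lambda^2F .
\end{equation}

{\bf Step 3}: We claim that $u:=G(1_\Om H)$ satisfies $u\lesssim\lambda h$. By the definition of $b_k$,
\[
|(H,\phi_kv)|\lesssim\lambda^{-1/2}b_kH_k\|v\|_\lambda\le\lambda^{-1/2}\xi_k\|v\|_\lambda .
\]
Lemma \ref{cacc}, with $\zeta=\mu=\lambda$ and $\delta=1$, gives $\|\phi_ku\|_\lambda\lesssim\lambda^{-1/2}\xi_k$. From \eqref{loc} and \eqref{xi} we deduce
\[
H^u\lesssim\lambda^{-1/2}\pp a\xi\lesssim\lambda^{1/2}H,\qquad F^u\lesssim\lambda^{-1}\pp b\xi\lesssim\lambda F .
\]
Thus, for $0\le v\in W$, \eqref{super} yields $\cB(u,v)=\int(1_\Om H+Pu)v\lesssim\lambda\cB(h,v)$. The claim follows from \eqref{max}.

{\bf Step 4}: Write $T(z)f=Sg$ with $g:=(\lambda+A)^2T(z-2/\lambda)Sf$. In \eqref{in} we have $aY\le aF\le\xi$, so $[Sf]\lesssim\lambda^\nu\xi$. Apply Lemma \ref{semi} at the time $z-2/\lambda$, for which $\mu=\lambda$. It gives
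\[
[g]_k\le\lambda^{-1/2}\|\phi_kg\|_\lambda\lesssim q\lambda^{\nu+2}\xi_k\lesssim\lambda^{\nu+5/2}\xi_k .
\]
Finally, by \eqref{out}, \eqref{xi} and Step 3,
\[
|T(z)f|\lesssim\lambda^{2\nu+5/2}G(1_\Om a\xi)\lesssim\lambda^{2\nu+7/2}G(1_\Om H)\lesssim\lambda^{2\nu+9/2}h .
\]
This is \eqref{goal}.
\end{proof}

\subsection{From time averages to fixed times}
Let $0\le f\in L^2(\Om)$. The Taylor series of $z\mapsto T(z)f$ converge absolutely in $L^2(\Om)$, hence almost everywhere. Covering the half-plane by countably many discs, we obtain a jointly measurable version such that, for a.e.\ $x\in\Om$, the function $\Phi(z):=T(z)f(x)$ is holomorphic for $\re z>0$ and nonnegative on $(0,\infty)$.

\begin{lem}\label{most}
There is $c=c(n,s)>0$ such that the following holds for a.e.\ $x\in\Om$. If $I\subset(0,\infty)$ is a compact interval and $t\ge\max I$, then
\[
\Phi(\sigma)\ge c\,(|I|/t)^\kappa\,\Phi(t)
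\]
for all $\sigma\in I$ outside a set of measure at most $|I|/4$.
\end{lem}

\begin{proof}
{\bf Step 1}: We show that, for a.e.\ $x$,
\begin{equation}\label{window}
|\Phi(z)|\lesssim\Big(\frac{|z-\sigma|}{\ell}\Big)^\kappa\max_{[\sigma,\sigma+\ell]}\Phi\qquad(\sigma,\ell>0,\ \re z\ge\sigma+\ell).
\end{equation}
Apply Proposition \ref{res} to $T(\sigma)f$. Outside one null set of $x$, for all rational $\sigma,\lambda>0$ and all $z$ with $\re z\ge\sigma+3/\lambda$, we have
\[
|\Phi(z)|\le C(\lambda|z-\sigma|)^\kappa\,\mathsf m,\qquad\mathsf m:=\int_0^\infty e^{-r}\Phi(\sigma+r/\lambda)\,dr<\infty .
\]
Choose an integer $r_0\ge3$ with $C\int_{r_0}^\infty e^{-r}r^\kappa\,dr\le\frac12$. The part $r>r_0$ of the integral is then at most $\mathsf m/2$, so $\mathsf m\le2\max_{[\sigma,\sigma+r_0/\lambda]}\Phi$. Taking $\lambda=r_0/\ell$ proves \eqref{window} for rational $\sigma,\ell$, and continuity gives the general case.

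{\bf Step 2}: Suppose that $\varepsilon>0$ and that $Z:=\{\sigma\in I:\Phi(\sigma)\le\varepsilon\}$ has measure at least $|I|/4$. It suffices to prove that $\Phi(t)\lesssim(t/|I|)^\kappa\varepsilon$.

Let $\ell_0=|I|/8$, and let $\sigma_0$ minimize $\sigma\mapsto|Z\cap(0,\sigma]|-\sigma/8$ on $I$. This function is $1$-Lipschitz, and its value at $\max I$ exceeds its value at $\min I$ by at least $\ell_0$. Hence $[\sigma_0,\sigma_0+\ell_0]\subset I$, and
\[
|Z\cap[\sigma_0,\sigma_0+\ell]|\ge\ell/8\qquad(0<\ell\le\ell_0).
\]
Put $m_*:=\max_{[\sigma_0,\sigma_0+\ell_0]}\Phi$. In view of \eqref{window}, we only need $m_*\lesssim\varepsilon$.

Assume $m_*>0$. Choose $\ell\in(0,\ell_0]$ with $\Phi(\sigma_0+\ell)\ge m_*/2$, and set $\Psi(\zeta):=\Phi(\sigma_0+\ell\zeta)/m_*$. By \eqref{window} on the interval $[\sigma_0,\sigma_0+\ell/32]$,
\begin{equation}\label{family}
|\Psi(\zeta)|\le C(n,s)|\zeta|^\kappa\quad(\re\zeta>\tfrac1{32}),\qquad|\Psi(1)|\ge\tfrac12 .
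\end{equation}
Moreover $|\Psi|\le\varepsilon/m_*$ on a subset of $[\frac1{16},1]$ of measure at least $\frac1{16}$.

There is $c'=c'(n,s)>0$ such that no holomorphic function satisfying \eqref{family} has modulus at most $c'$ on such a subset. Otherwise, Montel's theorem would give a limit function that satisfies \eqref{family} and vanishes on a subset of $[\frac1{16},1]$ of positive measure, contradicting the identity theorem. Hence $\varepsilon/m_*>c'$.
\end{proof}

\begin{prop}\label{harnack}
Let $0<\eta<1$, $t_0>0$ and $t\ge(1+\eta)t_0$. Then
\[
T(t)f\lesssim\Big(\frac t{\eta t_0}\Big)^{2\kappa}T(t_0)f\qquad(0\le f\in L^2(\Om)).
\]
\end{prop}

\begin{proof}
Let $0\le g\in L^2(\Om)$ and $I=[(1-\eta)t_0/2,(1+\eta)t_0/2]$. This interval is invariant under $\sigma\mapsto t_0-\sigma$, and $t/2\ge\max I$. By symmetry and the semigroup law,
\[
(T(t_0)f,g)=\int_\Om\frac1{|I|}\int_IT(\sigma)f(x)\;T(t_0-\sigma)g(x)\,d\sigma\,dx .
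\]
For a.e.\ $x$, apply Lemma \ref{most} to both factors, with $t/2$ in place of $t$. The two lower bounds hold simultaneously on at least half of $I$. Hence
\[
(T(t_0)f,g)\gtrsim(\eta t_0/t)^{2\kappa}\big(T(t/2)f,T(t/2)g\big)=(\eta t_0/t)^{2\kappa}(T(t)f,g).
\]
As $g\ge0$ is arbitrary, the assertion follows.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
There is $C=C(n,s)$ with the following property. Let $\Om\subset\RR^n$ be a nonempty open set, and let $\beta_1\le\beta_2$ be measurable functions from $\RR^n\setminus\Om$ to $[0,\infty]$. Then, for $0<\theta<1$, $\re z>0$ and $f\in L^2(\Om)$,
\begin{equation}\label{eq-main}
|T_{\beta_2}(z)f|\le\frac{C}{(\theta(1-\theta))^{3\kappa}}\Big(\frac{|z|}{\re z}\Big)^\kappa\,T_{\beta_1}(\theta\re z)|f|\quad\text{a.e. in }\Om .
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{real} we may assume that $\beta_1=\beta_2$. Put $t=\re z$, $\eta=(1-\theta)/2$, $t_1=(1-\eta)t$ and $\lambda=3/(\eta t)$. Proposition \ref{res}, applied to $T(t_1)f$ at the time $z-t_1$, gives
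\[
|T(z)f|\lesssim\Big(\frac{|z|}{\eta t}\Big)^\kappa\int_0^\infty e^{-r}\,T(t_1+r/\lambda)|f|\,dr .
\]
Since $(1+\eta)\theta t\le t_1+r/\lambda\le(1+r)t$, Proposition \ref{harnack} gives
\[
T(t_1+r/\lambda)|f|\lesssim\Big(\frac{1+r}{\eta\theta}\Big)^{2\kappa}T(\theta t)|f| .
\]
Integration in $r$ yields \eqref{eq-main}.
\end{proof}

\begin{cor}\label{L1}
For every $\Om$ and $\beta$ the following assertions hold.
\begin{enumerate}
\item[(a)] For $1\le q\le\infty$ and $f\in L^2(\Om)\cap L^q(\Om)$,
\[
\|T_\beta(z)f\|_{L^q(\Om)}\lesssim(|z|/\re z)^\kappa\|f\|_{L^q(\Om)} .
\]
For $1\le q<\infty$, $T_\beta$ extends to a bounded holomorphic $C_0$-semigroup of angle $\pi/2$ on $L^q(\Om)$.
\item[(b)] For $m\in\mathbb N$, $t>0$ and $f\in L^2(\Om)$, we have $|A_\beta^mT_\beta(t)f|\lesssim m!\,(4/t)^m\,T_\beta(t/2)|f|$.
\end{enumerate}
\end{cor}

\begin{proof}
A symmetric submarkovian semigroup is contractive on each $L^q$, and strongly continuous if $q<\infty$. So the bound in (a) follows from \eqref{eq-main} with $\theta=\frac12$. For $q<\infty$, the extended operators are locally bounded in $z$. The functions $(T_\beta(z)f,g)$ are holomorphic for $f\in L^2\cap L^q$ and $g\in L^2\cap L^{q'}$. The first class is dense and the second is norming, so the extension is holomorphic. Boundedness on sectors and strong continuity on the real half-line give strong continuity on sectors.

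For (b), use Cauchy's formula on the circle $|z-t|=t/4$, and \eqref{eq-main} with $\theta=t/(2\re z)\in[\frac25,\frac23]$.
\end{proof}

\section{Sharpness}\label{s5}

The examples use the Dirichlet condition on \emph{clusters}, that is, finite unions of open balls with disjoint closures. They are therefore bounded smooth sets. On a cluster, $A_D$ has compact resolvent and a simple positive first eigenvalue. By the \emph{ground state} we mean the corresponding normalized nonnegative eigenfunction, which is bounded.

Let $\Om$ be a finite union of clusters $D_i$ with disjoint closures and ground states $\varphi_i$. Then $A_D=A^0-K$, where $A^0$ is the direct sum of the Dirichlet operators of the $D_i$, and $K$ has kernel $j(x-y)$ for $x,y$ in different $D_i$ and zero otherwise. Let $\Pi$ be the orthogonal projection onto the span of the $\varphi_i$. Put $B:=\Pi(A_D-1)\Pi$, viewed also as a matrix in the basis $(\varphi_i)$. We need a version of the usual first order perturbation formula.

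\begin{lem}\label{pert}
Suppose that the operators $K$ and $(A^0-1)\Pi$ have norm at most $\eta$, and that $A^0\ge1+\gamma$ on $\ker\Pi$, where $\gamma>0$. Then, for $\re z>0$,
\[
\big\|e^z\Pi T_D(z)\Pi-e^{-zB}\Pi\big\|\le\gamma^{-1}e^{2\eta\re z}\big(2\eta+3\eta^2|z|\big).
\]
\end{lem}

\begin{proof}
Let $U:=\Pi+(A^0-1)^{-1}(1-\Pi)K\Pi$, the inverse being taken on $\ker\Pi$. Then $\|U-\Pi\|\le\eta/\gamma$, and
\[
(A_D-1)U-UB=-K(U-\Pi)-(U-\Pi)B
\]
has norm at most $3\eta^2/\gamma$. Both $A_D-1$ and $B$ are bounded below by $-2\eta$. Duhamel's formula gives $\|e^zT_D(z)U-Ue^{-zB}\|\le3\gamma^{-1}\eta^2|z|e^{2\eta\re z}$. Now replace $U$ by $\Pi$ in both terms and apply $\Pi$ on the left.
\end{proof}

\begin{thm}\label{sharp}
Let $n\ge1$ and $0<s<1$.
\begin{enumerate}
\item[(a)] Let $\theta\ge1$, $\re\omega>0$ and $\omega\notin\RR$. There is no constant $C$ such that
\[
|T_D(r\omega)f|\le C\,T_D(\theta r\re\omega)|f|
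\]
for all clusters $\Om$, all $r>0$ and all $f\in L^2(\Om)$.
\item[(b)] If $\|T_D(z)\|_{L^1\to L^1}\le C(|z|/\re z)^{\kappa'}$ for all clusters and all $\re z>0$, with one constant $C$, then $\kappa'\ge n/(8s)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) For $\theta>1$, take $f$ to be a ground state and let $r\to\infty$. Now let $\theta=1$, and suppose that $C$ exists.

{\bf Step 1}: Among clusters with first eigenvalue $1$, the integral of the ground state can be arbitrarily large. Indeed, let $D=-D$ be such a cluster, for instance a suitable ball, and let $\varphi$ be its ground state. For $(D+x)\cup(D-x)$ we have $\|K\|\to0$ as $|x|\to\infty$. Hence its first eigenvalue tends to $1$, and the distance of its ground state from the range of $\Pi$ tends to $0$. Being even and nonnegative, this ground state differs from $(\varphi(\cdot-x)+\varphi(\cdot+x))/\sqrt2$ by $o(1)$ in $L^2$. Its integral therefore tends to $\sqrt2\int\varphi$. A dilation by a factor close to $1$ restores the eigenvalue $1$, and the construction can be repeated.

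{\bf Step 2}: Fix $m\ge2$ and $\varepsilon\in(0,1)$. Choose such clusters $D_1,\dots,D_m$ whose ground states have integrals $c_i$ with $c_i\le\varepsilon c_{i+1}$. Choose points $x_1,\dots,x_m$, in this order on a line, so that the matrix
\[
J_{il}:=c_ic_l\,j(x_i-x_l)\quad(i\ne l),\qquad J_{ii}:=0,
\]
satisfies $J_{i,i+1}=1$. For $l\ge i+2$ we then have $J_{il}\le c_ic_l\,j(x_{l-1}-x_l)=c_i/c_{l-1}\le\varepsilon$.

Let $\Om=\bigcup_i(D_i+\rho x_i)$ and $\rho\to\infty$. Lemma \ref{pert} applies with fixed $\gamma$ and $\eta=O(\rho^{-N})$, and $\rho^NB\to-J$. Consequently, with $\varphi_i$ the translated ground states,
\[
e^{\rho^Nz}\big(T_D(\rho^Nz)\varphi_1,\varphi_m\big)\to(e^{zJ})_{m1}\qquad(\re z>0).
\]
It follows that $|(e^{r\omega J})_{m1}|\le C(e^{r(\re\omega)J})_{m1}$ for all $r>0$. Letting $\varepsilon\to0$, we get the same inequality for the adjacency matrix $J^0$ of a path with $m$ vertices. But $(e^{zJ^0})_{m1}\sim z^{m-1}/(m-1)!$ as $z\to0$. Hence $(|\omega|/\re\omega)^{m-1}\le C$ for every $m$, which is impossible.

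(b) We produce a slowly decaying ground state. This is the mechanism behind the growth of Schr\"odinger semigroups studied by Davies and Simon \cite{DS}. Let $m$ be a large integer, and put
\[
L=2^m,\qquad Y=m^4L^{2s},\qquad R=m^2Y,\qquad\rho=R^{1/N}.
\]
The indices $k,l$ range over $\{k\in\ZZ^n:|k|_\infty<L\}$. This set is the union of the shells $\Sigma_0=\{0\}$ and $\Sigma_i=\{2^{i-1}\le|k|_\infty<2^i\}$, $1\le i\le m$.

{\bf Step 1}: Let $\varphi$ be the ground state of the centered ball with first eigenvalue $1$. Put $J_{kk}=0$ and
\[
J_{kl}:=R\iint j\big(x-y+\rho(k-l)\big)\varphi(x)\varphi(y)\,dx\,dy\asymp|k-l|^{-N}\quad(k\ne l).
\]
Let $\psi_k=(1+|k|)^{-n/2}$ and $w_k=(J\psi)_k/\psi_k$. Splitting the sum at $|l|=|k|/2$ shows that $0\le w_k\lesssim1$. The matrix $\mathsf H=\operatorname{diag}(w)-J$ satisfies $\mathsf H\psi=0$ and
\[
\langle\mathsf H(\psi u),\psi u\rangle=\tfrac12\sum_{k,l}J_{kl}\psi_k\psi_l|u_k-u_l|^2 .
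\]
Each shell has $\psi^2$-mass $\asymp1$, and $J_{kl}\psi_k\psi_l\gtrsim L^{-2s}\psi_k^2\psi_l^2$ on $\Sigma_i\times\Sigma_{i+1}$. Let $u^{(i)}$ be the $\psi^2$-weighted mean of $u$ on $\Sigma_i$. The last sum is then
\[
\gtrsim L^{-2s}\Big(\sum_{i\le m}\sum_{k\in\Sigma_i}\psi_k^2|u_k-u^{(i)}|^2+\sum_{i<m}|u^{(i+1)}-u^{(i)}|^2\Big)\gtrsim\frac{L^{-2s}}{m^2}\sum_k\psi_k^2|u_k-u^{(0)}|^2 .
\]
So $\mathsf H\gtrsim m^{-2}L^{-2s}$ on $\psi^\perp$. Hence the mean of $e^{-iy\mathsf H}$ over $|y|\le Y$ differs in norm by $O(m^{-2})$ from the orthogonal projection onto $\psi$.

{\bf Step 2}: Let $D_k$ be the ball with center $\rho k$ and first eigenvalue $1+w_k/R$, and let $\Om=\bigcup_kD_k$. Each ground state $\varphi_k$ arises from $\varphi$ by a translation and a normalized dilation with factor $1+O(1/R)$. Therefore $RB=\mathsf H+O(1/R)$ in norm. Lemma \ref{pert} applies with $\gamma\asymp1$ and $\eta\lesssim1/R$. For $z=1+iRy$ and $|y|\le Y$ it gives
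\[
\big\|e^z\Pi T_D(z)\Pi-e^{-iy\mathsf H}\Pi\big\|\lesssim Y/R=m^{-2}.
\]
Let $g=\sum_{k\in\Sigma_m}\psi_k\varphi_k$. Then $\|g\|\asymp1$ and $\|g\|_{L^\infty}\lesssim L^{-n/2}$. By Step 1, the mean of $e^z(T_D(z)\varphi_0,g)$ over $|y|\le Y$ equals
\[
\frac{\psi_0\sum_{k\in\Sigma_m}\psi_k^2}{\sum_k\psi_k^2}+O(m^{-2}),
\]
and the first term is $\asymp1/m$. Thus there is $z$ with $\re z=1$ and $|z|\lesssim RY=m^{10}L^{4s}$ for which $\|T_D(z)\|_{L^1\to L^1}\gtrsim L^{n/2}/m$. Letting $m\to\infty$ gives $4s\kappa'\ge n/2$.
\end{proof}

\section{Open problems}\label{s6}

\begin{enumerate}
\item[(1)] {\bf The best exponent.} By Theorems \ref{main} and \ref{sharp}, the infimum of the exponents allowed in \eqref{intro} lies between $n/(8s)$ and $9+2n/s$. {\it What is its value?}
\item[(2)] {\bf The endpoint on a fixed set.} Theorem \ref{sharp}(a) excludes $\theta=1$ with a constant independent of $\Om$. {\it For which pairs $(\Om,\beta)$ does \eqref{intro} hold with $\theta=1$, $\beta_1=\beta_2=\beta$, and a constant that depends on the pair?}
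\end{enumerate}

\end{document}
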